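# Specialization of stratified bundles: $t$-adic representations, faithful flatness, and the essential image

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lavanda, and later Lara, Yu and Zhang, attached stratified bundles on the generic fibre of a proper scheme over $k[[t]]$ to discrete representations of the pro-étale fundamental group of the special fibre. We extend this functor to all $t$-adically continuous representations. For a flat scheme with reduced special fibre and $k$ algebraically closed, we prove that the specialization homomorphism is faithfully flat, and we characterize the essential image of the functor by a local condition. As an application, we determine all connected monodromy groups of stratified bundles on an ordinary curve of genus at least two over a large algebraically closed field.

## 1. Introduction

Let $A$ be a complete discrete valuation ring of characteristic $p>0$, with uniformizer $t$, residue field $k$ and fraction field $K$. Let $X$ be a proper $A$-scheme with connected special fibre $X_0$. Let $\Pi=\pi_1^{\text{proét}}(X_0,\xi)$ be the pro-étale fundamental group of [BS].

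For a scheme $Z$ over a field of characteristic $p$, let $Z^{(n)}$ be its Frobenius twists and $F:Z^{(n)}\to Z^{(n+1)}$ the relative Frobenius. An *$F$-divided bundle* is a sequence $E=(E_n)$ of vector bundles on the $Z^{(n)}$ with isomorphisms $F^*E_{n+1}\cong E_n$. These form a tensor category $\operatorname{Fdiv}(Z)$ with unit $\mathbf 1$. We put $H^0(E)=\operatorname{Hom}(\mathbf 1,E)$, and call $E$ *trivial* if $E\cong\mathbf 1^r$.

If $Z$ is of finite type, local freeness is automatic for such a sequence of coherent sheaves. If $Z$ is also connected and has a rational point $a$, then $\operatorname{Fdiv}(Z)$ is neutral Tannakian [dS, TZ], with group $\pi^{\rm strat}(Z,a)$. The image of this group in $\mathrm{GL}(a^*E_0)$ is the *monodromy group* of $E$. On a smooth variety over a perfect field, $F$-divided bundles are the same as stratified bundles [Gi2].

There are two categories of finite-dimensional continuous representations,
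$$\operatorname{Rep}^d_K(\Pi)\subset \operatorname{Rep}^v_K(\Pi),$$
according as $K$ has the discrete or the valuation topology. For an algebraic extension $L/K$, we use the same notation for representations defined and continuous over a finite subextension. The Tannaka groups are denoted $\Pi^d_L$ and $\Pi^v_L$. The natural map $\Pi^v_L\to\Pi^d_L$ is faithfully flat.

### Previous results

* Lavanda [La, Thm. 4.16] constructed a homomorphism $\pi^{\rm strat}(X_{\bar K})\to\Pi^d_{\bar K}$ lifting Grothendieck's specialization map. She assumed that $k$ is algebraically closed and that $X$ is a semistable curve with smooth generic fibre.
* Lara, Yu and Zhang [LYZ] constructed a functor $\operatorname{Rep}^d_K(\Pi)\to\operatorname{Fdiv}(X_K)$ for general proper $X$. Their Theorem I gives the corresponding homomorphism when $k$ is separably closed, $X_K$ is connected and $X$ has a section. This is the strongest previous version that I know.
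* For Mumford curves, $\Pi$ is a discrete free group and the construction goes back to Gieseker [Gi1]. In that case the monodromy groups are known through rigid uniformization; see dos Santos [dS] and van der Put [vdP, §4].
* Achinger, Lara and Youcis [ALY] constructed a topological analogue, a map from de Jong's fundamental group of the rigid generic fibre to $\Pi$. They proved that it has dense image for $\eta$-normal models.

The quoted theorems of [La] and [LYZ] are existence statements: they do not determine the image of the homomorphism or of the functor. They also use only the discrete topology. So when $X_0$ is normal, they produce only bundles with finite monodromy.

### New results

For a geometric point $x$ of $X_0$, let $R_x$ be the $t$-adic completion of the strict henselization $\mathcal O^{sh}_{X,x}$, and put $B_x=R_x[1/t]$. Call $E\in\operatorname{Fdiv}(X_K)$ *solvable at $x$* if its pullback $E\otimes B_x$ to $\operatorname{Spec}B_x$ is trivial.

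**Theorem A.**

1. *The functor of Lavanda and Lara–Yu–Zhang extends to an exact $K$-linear tensor functor*
$$\operatorname{sp}:\operatorname{Rep}^v_K(\Pi)\longrightarrow\operatorname{Fdiv}(X_K),$$
*compatible with pullback in $X$.*

*Assume now:*

**(H)** *$k$ is algebraically closed, $X$ is flat over $A$, and $X_0$ is reduced.*

*Choose $a\in X(A)$, which exists by Hensel's lemma, and let $\xi$ be its reduction.*

2. *For every algebraic extension $L/K$, the functor $\operatorname{sp}:\operatorname{Rep}^v_L(\Pi)\to\operatorname{Fdiv}(X_L)$ is fully faithful, and its essential image is closed under subquotients. Thus*
$$\pi^{\rm strat}(X_L,a)\longrightarrow\Pi^v_L$$
*is faithfully flat, and the monodromy group of $\operatorname{sp}(V)$ is the Zariski closure of the image of $\Pi$ in $\mathrm{GL}(V)$.*

3. *For $E\in\operatorname{Fdiv}(X_K)$, the following are equivalent.*

   (a) *$E\cong\operatorname{sp}(V)$ for some $V\in\operatorname{Rep}^v_K(\Pi)$.*

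   (b) *$E$ is solvable at every geometric point of $X_0$.*

   (c) *$E$ is solvable at the generic points and at the singular closed points of $X_0$.*

Hypothesis (H) holds in Lavanda's setting. Her homomorphism is therefore faithfully flat, and it factors through the larger quotient $\Pi^v_{\bar K}$. For smooth $X$, condition (c) concerns a single point, as in the Néron–Ogg–Shafarevich criterion. For a semistable curve with singular special fibre, it amounts to solvability at the nodes.

The valuation topology gives new bundles even for constant families. For a linear algebraic group $G$ over an algebraically closed field, let $d(G)\in\mathbb N\cup\{\infty\}$ be the least number of elements that generate a Zariski dense subgroup.

**Theorem B.** *Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\mathbb F_p$. Let $C/\Omega$ be a smooth projective connected curve of genus $g\ge2$ and $p$-rank $\gamma$. For a smooth connected affine algebraic group $G$ over $\Omega$,*
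$$d(G)\le\gamma\ \Longrightarrow\ G\text{ is the monodromy group of a stratified bundle on }C\ \Longrightarrow\ d(G)\le g.$$
*In particular, if $C$ is ordinary, then $G$ occurs if and only if $d(G)\le g$. If $\gamma\ge2$, every connected reductive group occurs.*

The first implication was known for Mumford curves [vdP, Thm. 4.2]. For non-ordinary curves, the range $\gamma<d(G)\le g$ is not settled here.

**Sources of ideas.** The covering of lattices in §3 is a device of de Jong [dJ] and Bhatt–Scholze. Tensoring a local system with $\mathcal O$ modulo each power of $t$ follows Katz [Ka, §4.1]. Section 2 is in the spirit of exodromy [BGH].

## 2. Coverings and geometric points

Let $Z$ be of finite type over a field. Geometric points take values in algebraically closed fields, and $Z_{(x)}$ is the strict localization at $x$. Let $\operatorname{Pt}(Z)$ be the category of geometric points, in which an arrow $y\to x$ is a $Z$-morphism $Z_{(y)}\to Z_{(x)}$. This is the category of points of the étale topos [SGA4, VIII.7.9], so it is functorial in $Z$. The group $G_x=\operatorname{Aut}(x)$ is the absolute Galois group of the residue field. The letter $\eta$ always denotes a geometric point over a generic point.

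A *system* on $Z$ is a contravariant functor $x\mapsto S_x$ from $\operatorname{Pt}(Z)$ to sets that takes all arrows to bijections. It is *continuous* if every $G_\eta$ acts on $S_\eta$ with open stabilizers.

A *geometric covering* is an étale morphism $Y\to Z$ satisfying the valuative criterion of properness. We use three facts.

* For connected $Z$, geometric coverings correspond to sets with a continuous action of $\pi_1^{\text{proét}}(Z)$. The open subgroups of this group form a basis at $1$ [BS, §7.4].
* A geometric covering of a strictly henselian local scheme is a disjoint union of copies of the base [BS, §7.3]. Hence the fibres $Y_x$ form a continuous system.
* Proper surjections of finite presentation are morphisms of effective descent for geometric coverings ([La, Prop. 1.16], deduced from work of Rydh).

**Lemma 2.1.** *The functor $Y\mapsto(Y_x)$ is an equivalence from geometric coverings to continuous systems.*

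*Proof.* It is clearly faithful. Let $u:(Y_x)\to(Y'_x)$ be a map of systems. The transition maps are bijective and commute with $u$. So the graph of $u$ defines a subset of $Y\times_ZY'$ that is stable under specialization and generization. This scheme is locally Noetherian, so the subset is open and closed. Its projection to $Y$ is étale and bijective on geometric points, hence is an isomorphism. This proves fullness.

Let $S$ be a continuous system. Suppose first that $Z$ is normal and connected, and fix $\eta$. Each $Z_{(x)}$ is irreducible, so $G_\eta$ acts transitively on the arrows $\eta\to x$. The stabilizers of these arrows are the inertia groups. They act trivially on $S_\eta$, because $S_x\to S_\eta$ is bijective. They topologically generate the kernel of $G_\eta\to\pi_1^{\text{ét}}(Z)$. By continuity, there is a disjoint union $Y$ of finite étale coverings with $Y_\eta\cong S_\eta$ as $G_\eta$-sets. Transport this bijection along any arrow $\eta\to x$. By transitivity the result does not depend on the arrow, so we obtain an isomorphism of systems.

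In general, let $\nu:Z'\to Z$ be the normalization of $Z_{\rm red}$. The system $\nu^*S$ is continuous, so it comes from a covering $Y'$ of $Z'$. Full faithfulness on the double and triple fibre products of $Z'$ over $Z$ gives $Y'$ a descent datum. Thus $Y'$ descends to a covering $Y$. We get bijections $Y_x\cong S_x$ that do not depend on the lift of $x$ to $Z'$.

These bijections are natural, because every arrow $y\to x$ lifts to $Z'$. Indeed, $\nu$ is finite and surjective, and $Z'\times_ZZ_{(x)}$ is a disjoint union of strict localizations of $Z'$. ∎

Now take $Z=X_0$. Let $\Gamma$ be the fundamental group at $\xi$ of the connected category $\operatorname{Pt}(X_0)$. Systems are the same as $\Gamma$-sets, and systems of vector spaces are the same as representations of $\Gamma$. The action of $\Gamma$ on the fibres of coverings gives a homomorphism $\iota:\Gamma\to\Pi$.

**Lemma 2.2.** *The image of $\iota$ is dense. Restriction along $\iota$ identifies $\operatorname{Rep}^v_K(\Pi)$ with the category of systems $(V_x)$ of finite-dimensional $K$-vector spaces for which every $G_\eta\to\mathrm{GL}(V_\eta)$ is continuous in the valuation topology.*

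*Proof.* Let $U\subset\Pi$ be an open subgroup. By the full faithfulness in Lemma 2.1, every $\Gamma$-invariant function $\Pi/U\to\{0,1\}$ is constant. So $\Gamma$ is transitive on $\Pi/U$, which proves density. Restriction is therefore fully faithful. It lands in the stated category because the maps $G_\eta\to\Pi$, defined by choosing paths, are continuous.

Conversely, let $\rho:\Gamma\to\mathrm{GL}_r(K)$ be continuous on each $G_\eta$. Put $H_m=1+t^mM_r(A)$ for $m\ge1$. The $\Gamma$-set $\mathrm{GL}_r(K)/H_m$ is a continuous system, so by Lemma 2.1 its action extends continuously to $\Pi$. The stabilizer of the identity coset is an open subgroup $U_m$ with $\iota^{-1}(U_m)=\rho^{-1}(H_m)$. Hence $\rho$ factors through a continuous homomorphism on the dense subgroup $\iota(\Gamma)$. It extends to $\Pi$ because $\mathrm{GL}_r(K)$ is complete. ∎

## 3. The functor: proof of Theorem A(1)

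Let $U\to X_0$ be étale with $U$ quasi-compact. Let $\mathfrak U^{(n)}$ be the étale lift of $U^{(n)}$ over the formal completion of $X^{(n)}$. Nilpotent thickenings and relative Frobenius maps preserve the étale site. We may therefore regard each $\mathcal O_{\mathfrak U^{(n)}}/t^m$ as a sheaf of $A/t^m$-algebras on $U_{\text{ét}}$.

We use Gabber's descent theorem ([Og, (1.9)]; see [LYZ, Thm. 1.5]). Combined with Grothendieck's existence theorem, it says:

> **(D)** If $U\to X_0$ is also surjective, then coherent sheaves on $X_K^{(n)}$ are equivalent to objects of the isogeny category $\operatorname{Coh}(\mathfrak U^{(n)})\otimes_AK$ equipped with a descent datum up to isogeny.

Let $V\in\operatorname{Rep}^v_K(\Pi)$. The group $\Pi$ acts with open stabilizers on the set of $A$-lattices $\Lambda\subset V$. Let $Y_V\to X_0$ be the corresponding geometric covering. A *lattice over $U$* is an $X_0$-morphism $\lambda:U\to Y_V$.

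The continuous $\Pi$-set of pairs $(\Lambda,v)$ with $v\in\Lambda/t^m\Lambda$ defines an étale sheaf of $A/t^m$-modules on $Y_V$. It becomes free on the covering defined by the pairs $(\Lambda,\text{basis of }\Lambda/t^m\Lambda)$. Let $\lambda_m$ be its pullback to $U$. Then $\lambda_{m+1}/t^m=\lambda_m$. By étale descent,
$$\mathcal E_n(\lambda)=\varprojlim_m\ \lambda_m\otimes_A\mathcal O_{\mathfrak U^{(n)}}/t^m$$
is a vector bundle on $\mathfrak U^{(n)}$. Relative Frobenius is $A$-linear, so $F^*\mathcal E_{n+1}(\lambda)=\mathcal E_n(\lambda)$.

Let $f:V\to V'$ be a morphism, and let $\lambda,\lambda'$ be lattices of $V,V'$ over $U$. The conditions $t^cf(\Lambda)\subset\Lambda'$, for $c\ge0$, define an increasing exhaustion of $Y_V\times_{X_0}Y_{V'}$ by open and closed subschemes. By quasi-compactness, $(\lambda,\lambda')$ lands in one of them. Then $t^cf$ induces maps $\mathcal E_n(\lambda)\to\mathcal E_n(\lambda')$. Dividing by $t^c$ gives a morphism $f_{\lambda,\lambda'}$ in the isogeny category. It is independent of $c$, and is compatible with composition, with pullback in $U$, and with $F$.

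Choose a quasi-compact open $U\subset Y_V$ that surjects onto $X_0$, with its tautological lattice $\lambda$. The morphism $\mathrm{id}_{p_1^*\lambda,\,p_2^*\lambda}$ over $U\times_{X_0}U$ is a descent datum on each $\mathcal E_n(\lambda)$. By (D), we obtain coherent sheaves $E_n$ on $X_K^{(n)}$ with $F^*E_{n+1}\cong E_n$. Put $\operatorname{sp}(V)=(E_n)$.

The morphisms $f_{\lambda,\lambda'}$, on common refinements, show that any surjective $U$ with a lattice gives the same object. They also make $\operatorname{sp}$ a $K$-linear functor. Tensor products of lattices give the tensor structure. For a short exact sequence, a lattice in the middle term induces lattices in the other two terms, and the resulting sequence of bundles $\mathcal E_n$ is exact. So $\operatorname{sp}$ is exact. Every step commutes with pullback in $X$.

If $V$ factors through a discrete quotient $Q$ of $\Pi$, we may take $U$ inside the associated $Q$-torsor, with a constant lattice. The descent datum is then the one given by the action of $Q$ on $V$, which is the datum used in [La] and [LYZ]. This proves (1). ∎

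**From now on assume (H).** Since $H^0(X_0,\mathcal O)=k$, we have $H^0(X_K,\mathcal O)=K$, so $X_K$ is geometrically connected.

Let $L/K$ be finite, with valuation ring $A_L$. Then $X_{A_L}$ satisfies (H), has special fibre $X_0$, and has rings $R_x\otimes_AA_L$ in place of $R_x$. The construction commutes with this base change. This defines $\operatorname{sp}$ over every algebraic extension of $K$. Similarly, $X^{(n)}$ satisfies (H), with rings $R_x^{(n)}=R_x\otimes_{A,\mathrm{Frob}^n}A$.

Let $(V_x)$ be the system attached to $V$. A lift of $x$ to $U$ gives a lattice $\Lambda_x\subset V_x$, and $\mathcal E_n(\lambda)$ pulls back to $\Lambda_x\otimes_AR_x^{(n)}$. Inverting $t$ gives
$$\operatorname{sp}(V)\otimes B_x\cong V_x\otimes_K\mathbf 1. \tag{3.1}$$
By the definition of the descent datum, this does not depend on the lift. It is natural in $V$ and in $x\in\operatorname{Pt}(X_0)$, and it respects tensor products. The section $a$ factors through $\operatorname{Spec}R_\xi$, so (3.1) identifies the fibre of $\operatorname{sp}(V)$ at $a$ with $V$.

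## 4. Local lemmas

**Lemma 4.1.** *Let $\kappa_0$ be a finitely generated extension of $k$, or the fraction field of $k[[y_1,\dots,y_d]]$. If $\kappa/\kappa_0$ is separable algebraic, then $\bigcap_n\kappa^{p^n}=k$.*

*Proof.* Let $f\ne0$ lie in the intersection. Its $p$-power roots are both separable and purely inseparable over $\kappa_0(f)$, so they lie in $\kappa_0(f)$. This is the fraction field of a Noetherian normal local $k$-algebra $(S,\mathfrak m)$ with residue field $k$. The divisor of $f$ is infinitely $p$-divisible, hence zero. So $f$ and its roots lie in $S$. If $c\in k$ is the residue of $f$, then $f-c\in\bigcap_n\mathfrak m^{p^n}=0$. ∎

**Lemma 4.2.** *Let $R$ be a Noetherian local flat $A$-algebra with $t$ in its maximal ideal. Suppose that $R/t$ is reduced, and that its residue fields at minimal primes are as in Lemma 4.1. Put $B=R[1/t]$, and let $L/K$ be algebraic. Then, for $F$-divided bundles over the $L$-algebra $B\otimes_KL$:*

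* *$H^0(\mathbf 1)=L$;*
* *every $F$-divided subbundle of $V\otimes_L\mathbf 1$ is $W\otimes_L\mathbf 1$ for a unique subspace $W\subset V$.*

*This applies in particular to $R=R_x$.*

*Proof.* **Connectedness.** Let $\mathfrak q$ run through the minimal primes of $tR$. Each $R_{\mathfrak q}$ is a discrete valuation ring with uniformizer $t$. Let $M_{\mathfrak q}$ be its fraction field. The map $R\to\prod R_{\mathfrak q}$ is injective modulo $t$, hence modulo every $t^m$. Therefore
$$B\subset\prod M_{\mathfrak q},\qquad B\cap\prod R_{\mathfrak q}=R.$$
So the idempotents of $B$ lie in the local ring $R$, and are trivial.

The same argument applies to $R^{(n)}\otimes_AA_{L'}$ for finite $L'/K$. Indeed, this ring is finite over $R$, and its reduction modulo a uniformizer of $A_{L'}$ is the reduced local ring $(R/t)^{(n)}$. Pass to the limit over $L'\subset L$. We find that $B^{(n)}\otimes_KL$ has no nontrivial idempotents, and that it embeds in the finite product of the *fields* $M_{\mathfrak q}^{(n)}\otimes_KL$.

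**Constants.** Fix $\mathfrak q$, and write $D=R_{\mathfrak q}$, $M=M_{\mathfrak q}$ and $\kappa=D/t$. Relative Frobenius identifies $D^{(n)}$ with a discrete valuation subring of $D$, with uniformizer $t$ and residue field $\kappa^{p^n}$. In particular $M^{(n)}\cap D=D^{(n)}$.

If $f\in D\cap\bigcap_nM^{(n)}$, its residue lies in $k$ by Lemma 4.1. Subtract an element of $A$, divide by $t$, and repeat. Since $A$ is complete, this gives $f\in A$. Thus $\bigcap_nM^{(n)}=K$. Choosing a $K$-basis of $L$, we get
$$\bigcap_n\,(M^{(n)}\otimes_KL)=L.\tag{4.1}$$

**Conclusion.** Let $T$ be an $L$-scheme of finite type. Let $\phi_n:\operatorname{Spec}(B^{(n)}\otimes_KL)\to T$ be $L$-morphisms with $\phi_n=\phi_{n+1}\circ F$. Applying (4.1) to affine coordinates on $T$ shows that each $\operatorname{Spec}(M_{\mathfrak q}^{(n)}\otimes_KL)$ maps to an $L$-rational point. These finitely many points are dense in the source of $\phi_n$, which is reduced and connected. So $\phi_n$ factors through a single rational point, and this point is independent of $n$.

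Taking $T=\mathbb A^1$ gives the first assertion. Taking for $T$ a Grassmannian of $V$ gives the second. ∎

**Lemma 4.3.** *For a vector bundle $\mathcal V$ on $X_K$,*
$$H^0(X_K,\mathcal V)=\varprojlim_{x\in\operatorname{Pt}(X_0)}\mathcal V\otimes B_x .$$

*Proof.* Extend $\mathcal V$ to a coherent sheaf on $X$. By the theorem on formal functions, the left side can be computed from the completions of a finite affine cover of $X$ and of its intersections. Over an affine open, $\mathcal V$ is a direct summand of a free module. So it suffices to prove
$$\widehat S[1/t]=\varprojlim_{x\in\operatorname{Pt}(\operatorname{Spec}S/t)}B_x$$
for an affine open $\operatorname{Spec}S\subset X$.

The ring $R_x/t^m$ is the stalk of the étale sheaf $\mathcal O_X/t^m$. This gives injectivity. Since $X_0$ is reduced, the map
$$R_x/t^m\longrightarrow\prod_{\eta\to x}R_\eta/t^m\tag{4.2}$$
is injective for $m=1$. By flatness it is injective for all $m$.

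Let $(f_x)$ be a compatible family. There are finitely many $\eta$ up to isomorphism. After multiplying by a power of $t$, we may therefore assume $f_\eta\in R_\eta$ for all $\eta$. Then $f_x\in R_x$ for all $x$, by (4.2).

Represent $f_x\bmod t^m$ by a section $s$ of $\mathcal O_X/t^m$ on an étale neighbourhood $U$ of $x$. Shrink $U$ so that all its irreducible components pass through the chosen point. By compatibility with arrows, $s$ agrees with $f\bmod t^m$ at the generic points of $U$. By (4.2), it then agrees at every geometric point of $U$. These local sections therefore glue to an element of $S/t^m$. Now let $m$ vary. ∎

## 5. Proof of Theorem A(2) and A(3)

### Faithful flatness

Let $V\in\operatorname{Rep}^v_L(\Pi)$, and let $N\subset\operatorname{sp}(V)$ be a subobject. By (3.1) and Lemma 4.2, the pullback of $N$ to $B_x\otimes_KL$ is $W_x\otimes\mathbf 1$ for a unique $L$-subspace $W_x\subset V_x$. By uniqueness, the $W_x$ form a subsystem. So $W=W_\xi$ is $\Gamma$-stable.

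Both $V$ and $W$ are defined over a finite extension of $K$. By continuity and the density of $\iota(\Gamma)$, the subspace $W$ is $\Pi$-stable. The subobjects $N$ and $\operatorname{sp}(W)$ have the same fibre at $a$, so they are equal.

Applying this to the graph of a morphism shows that $\operatorname{sp}$ is full. It is faithful because it respects the fibre functors. Faithful flatness of the homomorphism now follows from [DM, Prop. 2.21(a)]. The image of $\Pi^v_L$ in $\mathrm{GL}(V)$ is the Zariski closure of the image of $\Pi$, which gives the last assertion of (2). ∎

### Equivalence of (a) and (b)

By (3.1), (a) implies (b). Let $\mathcal S$ be the full subcategory of objects satisfying (b). For $E\in\mathcal S$ of rank $r$, put
$$\operatorname{Sol}_x(E)=H^0(E\otimes B_x).$$
By Lemma 4.2, this is an $r$-dimensional $K$-vector space, and any basis of it trivializes $E\otimes B_x$. An arrow $y\to x$ gives a map $B_x\to B_y$, which takes a trivializing basis to a trivializing basis. So the spaces $\operatorname{Sol}_x(E)$ form a system.

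We check continuity at $\eta$. The ring $B_\eta$ is a complete valued field. A basis of $E_0$ over the field $\mathcal O_{X,\eta}[1/t]$ gives an equivariant embedding $\operatorname{Sol}_\eta(E)\subset B_\eta^r$, where $G_\eta$ acts coordinatewise. The action on each $R_\eta/t^m$ has open stabilizers, so the orbit maps into $B_\eta^r$ are continuous. Since $K$ is complete, the induced topology on $\operatorname{Sol}_\eta(E)$ is its usual one. Hence $G_\eta\to\mathrm{GL}(\operatorname{Sol}_\eta(E))$ is continuous.

Lemma 2.2 now gives a functor $\operatorname{Sol}:\mathcal S\to\operatorname{Rep}^v_K(\Pi)$, which commutes with internal Hom. Applying Lemma 4.3 to each $E_n$ on $X_K^{(n)}$ gives
$$H^0(E)=\varprojlim_x\operatorname{Sol}_x(E)=\operatorname{Sol}(E)^\Pi .$$
So $\operatorname{Sol}$ is fully faithful. By (3.1), $\operatorname{Sol}\circ\operatorname{sp}\cong\mathrm{id}$. Therefore $E\cong\operatorname{sp}(\operatorname{Sol}E)$ for every $E\in\mathcal S$. ∎

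### Equivalence of (b) and (c)

Clearly (b) implies (c). Solvability passes from $x$ to $y$ along any arrow $y\to x$, and every geometric point has an arrow to a closed point. So the converse follows from the next statement.

**Proposition 5.1.** *Let $x$ be a smooth closed point of $X_0$, and let $\eta\to x$ be an arrow. If $E$ is solvable at $\eta$, then it is solvable at $x$.*

*Proof.* Write $A=k[[t]]$ and choose étale coordinates $y=(y_1,\dots,y_d)$ on $X$ at $x$. Then $R_x=O[[t]]$ and $R_\eta=\kappa[[t]]$. Here $O$ is the henselization of $k[y]$ at the origin, and $\kappa$ is a separable closure of its fraction field. Put $\widehat O=k[[y]]$. On $O$, $\widehat O$ and $\kappa$, a subscript $n$ denotes the subring of $p^n$-th powers. Thus $R_x^{(n)}=O_n[[t]]$ and $R_\eta^{(n)}=\kappa_n[[t]]$.

**An integral model.** Let $P_n$ be the finite projective $O_n((t))$-module defined by $E_n$. A trivializing basis $e$ at $\eta$ gives compatible identifications $P_n\otimes\kappa_n((t))=\kappa_n((t))^r$. Put
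$$\mathcal P_n=P_n\cap\kappa_n[[t]]^r .$$
Then $\mathcal P_n[1/t]=P_n$. An embedding $P_n\subset O_n((t))^s$ takes $\mathcal P_n$ into $t^{-c}O_n[[t]]^s$ for some $c$. So $\mathcal P_n$ is a finite $O_n[[t]]$-module.

The monomials $y^{p^n\alpha}$ with $0\le\alpha_i<p$ form a basis of $O_n$ over $O_{n+1}$, and also of $\kappa_n$ over $\kappa_{n+1}$. Hence $F^*\mathcal P_{n+1}=\mathcal P_n$. Each Fitting ideal of $\mathcal P_n/t$ is thus extended from every $O_m$ with $m\ge n$. By Krull's intersection theorem it is $0$ or the unit ideal. So $\mathcal P_n/t$ is free. As $\mathcal P_n$ has no $t$-torsion, $\mathcal P_n$ is free.

**Formal solutions.** We use Gieseker's infinite product argument [Gi2]. Choose bases $b_n$ of $\mathcal P_n$, and write $b_{n+1}=b_ng_n$ with $g_n\in\mathrm{GL}_r(O_n[[t]])$. Successively changing the bases by matrices in $\mathrm{GL}_r(A)$, we arrange that $g_n=1$ at $y=0$. Then $g_n\equiv1\bmod(y)^{p^n}$. So
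$$s_n=b_n\,g_ng_{n+1}g_{n+2}\cdots$$
converges over $\widehat O_n[[t]]$, and $s=(s_n)$ trivializes $E$ over $\widehat O((t))$.

**Comparison.** Let $\kappa'$ be a separable closure of $\operatorname{Frac}\widehat O$, and embed $\kappa$ in it over $O$. Both $e$ and $s$ trivialize $E$ over $\kappa'((t))$. By Lemma 4.2 for $\kappa'[[t]]$, they differ by a matrix in $\mathrm{GL}_r(K)$. The coordinates of $s_n$ in the basis $b_n$ therefore lie in
$$\widehat O_n[[t]]\cap\kappa_n((t))=O_n[[t]].$$
The equality holds because $O$ is the ring of algebraic power series. This coordinate matrix is $1$ at $y=0$, so it is invertible. Thus $s$ trivializes $E$ over $B_x$. ∎

This completes the proof of Theorem A.

**Remark 5.2 (non-reduced special fibres).** Drop (H), but suppose that $k$ is algebraically closed and that $X_K$ is geometrically reduced and geometrically connected. After a finite extension of $K$, the reduced fibre theorem [BLR] gives a finite map $X'\to X$ that is an isomorphism on generic fibres, with $X'$ satisfying (H). By functoriality and Theorem A(2), the image of $\pi^{\rm strat}(X_{\bar K})\to\Pi^v_{\bar K}$ equals the image of $\pi_1^{\text{proét}}(X_0')^v_{\bar K}$.

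**Example 5.3.** Discrete representations factor through the pro-discrete completion of $\Pi$, which is the enlarged fundamental group of SGA3 [La, Rem. 2.4]. The following variant of Deligne's example [BS, Ex. 7.4.9] shows that Theorem A uses more of $\Pi$.

Let $X_0$ be an ordinary elliptic curve $C$ with two points identified. By [La, Prop. 1.17], $\Pi$ is the coproduct of $\mathbb Z$ and $\pi_1^{\text{ét}}(C)$ in Noohi groups. Let $\pi_1^{\text{ét}}(C)$ act on $K^2$ through its quotient $\mathbb Z_p$, by $c\mapsto\operatorname{diag}((1+t)^c,1)$. Let $1\in\mathbb Z$ act by
$$h=\begin{pmatrix}t^{-1}&1\\0&1\end{pmatrix}.$$
The upper right entry of $h^m\operatorname{diag}(u,1)h^{-m}$ is $(1-u)(1+t^{-1}+\dots+t^{1-m})$. It is unbounded in $m$ when $u\ne1$. So no open normal subgroup of $\Pi$ maps into $\mathrm{GL}_2(A)$. This representation therefore does not factor continuously through the pro-discrete completion.

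## 6. Proof of Theorem B

### Existence

Suppose $d(G)\le\gamma$, and fix an embedding $G\subset\mathrm{GL}_r$. Choose an algebraically closed subfield $k\subset\Omega$, of finite transcendence degree over $\mathbb F_p$, over which $C$ and this embedding are defined. Put $A=k[[t]]$.

Choose étale coordinates on $G_k^\gamma$ vanishing at the identity. Since $k$ is countable and $A$ is not, we can assign to them elements of $tA$ that are algebraically independent over $k$. Hensel's lemma gives
$$u=(u_1,\dots,u_\gamma)\in G(A)^\gamma,\qquad u_i\equiv1\bmod t,$$
such that $u:\operatorname{Spec}K\to G_k^\gamma$ maps to the generic point.

We claim that the $u_i$ generate a dense subgroup of $G_{\bar K}$. Let $f_1,\dots,f_s\in k[G]$ be linearly independent. Some tuple $h\in G(\Omega)^\gamma$ generates a dense subgroup, so there are words $w_1,\dots,w_s$ with $\det(f_i(w_j(h)))\neq0$. The regular function $\det(f_i\circ w_j)$ on $G_k^\gamma$ is thus nonzero, so it is nonzero at $u$. Hence no nonzero $\bar K$-linear combination of the $f_i$ vanishes on the group generated by the $u_i$. This proves the claim.

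The groups $(1+tM_r(A))/(1+t^mM_r(A))$ are nilpotent of $p$-power exponent. So their finitely generated subgroups are finite $p$-groups. The $u_i$ therefore define a continuous homomorphism from the free pro-$p$ group of rank $\gamma$ to $G(A)$.

By Shafarevich's theorem [Sh], this free pro-$p$ group is the maximal pro-$p$ quotient of $\pi_1^{\text{ét}}(C_k)$. Since $C_k$ is normal, $\pi_1^{\text{ét}}(C_k)=\pi_1^{\text{proét}}(C_k)$. Theorem A(2), applied to $X=C_k\times_k\operatorname{Spec}A$, now gives a stratified bundle $E$ on $C_{\bar K}$ with monodromy group $G_{\bar K}$.

The bundle $E$ consists of countably many finitely presented data. So $E$, together with the basis of its fibre, descends to a countable algebraically closed field $k'$ with $k\subset k'\subset\bar K$. Monodromy groups on a projective curve commute with extension of algebraically closed base fields [vdP, Prop. 1.1(2)]. The descended bundle therefore has monodromy group $G_{k'}$. There is a $k$-embedding $k'\to\Omega$, and base change along it gives the required bundle on $C$.

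### A bound on cocycles

Write $Z^1$ for the space of algebraic $1$-cocycles, and put $\pi=\pi^{\rm strat}(C)$. We claim that
$$\dim Z^1(\pi,V)\le g\dim V\tag{6.1}$$
for every finite-dimensional representation $V$. (The cohomology of $\pi$ is studied in [BHT].)

Let $E$ be the bundle corresponding to $V$. Each $E_n$ has degree $0$, since its degree is infinitely $p$-divisible. The maps $H^0(E_{n+1})\to H^0(E_n)$ are injective, so $h^0(E_n)=\dim V^\pi$ for large $n$. By Riemann–Roch,
$$h^1(E_n)=(g-1)\dim V+\dim V^\pi\qquad(n\gg0).$$

The natural map
$$H^1(\pi,V)=\operatorname{Ext}^1(\mathbf 1,E)\longrightarrow\varprojlim_nH^1(C^{(n)},E_n)$$
is injective. Indeed, if an extension splits at every level, its sets of splittings form a decreasing sequence of nonempty finite-dimensional affine spaces. This sequence stabilizes, so the extension splits. Hence $\dim H^1(\pi,V)\le(g-1)\dim V+\dim V^\pi$. The coboundaries have dimension $\dim V-\dim V^\pi$, and (6.1) follows.

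Inflation is injective on cocycles, so (6.1) passes to every quotient of $\pi$. The rest of Theorem B follows from the next proposition.

### Counting generators

The proof below adapts Gaschütz's method for finite groups and uses an argument of McNinch [Mc] on linear quotients of vector groups. For recent work on Gaschütz's lemma for algebraic groups, see Bell and Wibmer [BW]. I claim no priority for this auxiliary statement.

**Proposition 6.1.** *Let $G$ be a smooth connected affine group over $\Omega$, and let $g\ge2$. If $G$ is reductive, then $d(G)\le2$. In general, if $\dim Z^1(G,V)\le g\dim V$ for every finite-dimensional $G$-module $V$, then $d(G)\le g$.*

*Proof.* Subgroups are taken to be reduced unless stated otherwise.

Let $G$ be reductive, with maximal torus $T$. An element of $T$ with algebraically independent coordinates generates a dense subgroup of $T$. Only finitely many closed subgroups $H$ contain $T$. Indeed, $H^0$ is generated by $T$ and root groups [Bo, 13.20], and $H=H^0N_H(T)$. A second element, chosen outside all the proper such subgroups, gives $d(G)\le2$.

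For the general case we use induction on $\dim G$. The hypothesis passes to quotients. Suppose that $G$ is not reductive and that $d(G)>g$. Let $N$ be a minimal nontrivial closed connected normal unipotent subgroup. By minimality, $N$ is commutative.

By induction, some $g$-tuple $\bar h$ generates a dense subgroup of $G/N$. For a lift $h\in G^g$ of $\bar h$, let $H_h$ be the closure of the group it generates. Then
$$H_h\ne G,\qquad NH_h=G.$$
The group $H_h\cap N$ is normalized by $H_h$ and by $N$, so it is normal in $G$. It is a proper subgroup of $N$, hence finite by minimality. It is therefore central in $G$.

**Case 1: $N$ is central.** Then $H_h$ is normal, and $G/H_h$ is a nontrivial connected unipotent group. So there is a nonzero homomorphism $f:G\to\mathbb G_a$. Its powers $f^{p^i}$ are linearly independent in $Z^1(G,\Omega)$, a contradiction.

**Case 2: $N$ is not central.** Choose a simple $G$-submodule $P$ of the nonzero module $\operatorname{Hom}(N,\mathbb G_a)\subset\Omega[N]$. Put $V=P^*$, and let $q:N\to V$ be the evaluation map. It is a nonzero equivariant homomorphism, so its kernel is finite by minimality. The module $V$ is nontrivial, since otherwise the nontrivial connected group $[G,N]$ would lie in $\ker q$.

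The map $q$ is surjective. The additive polynomials on $V$ form the module $\bigoplus_{i\ge0}P^{[i]}$, where $P^{[i]}=\{f^{p^i}:f\in P\}$. The summands are simple. They are pairwise non-isomorphic, because their highest weights, as modules for the reductive quotient of $G$, are $p^i\mu$ with $\mu\ne0$. If $q(N)\ne V$, the additive polynomials vanishing on $q(N)$ form a nonzero submodule. This submodule must contain some $P^{[i]}$, which is impossible because $N$ is reduced.

Replace $G$ by its quotient by the finite group scheme $\ker q$. This preserves $d(G)$, the hypothesis, and the minimality of $N$. We may thus assume $N=V$. Now $H_h\cap V\subset V^G=0$, so $V\rtimes H_h\to G$ is a bijective isogeny. Define
$$c_h:G(\Omega)\to V,\qquad c_h(vz)=v\quad(v\in V,\ z\in H_h).$$
This is a cocycle. Since the isogeny is purely inseparable, the $p^e$-th powers of its coordinates are regular on $G$ for some $e$.

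Let $Z'$ be the space of all cocycles $G(\Omega)\to V$ with this last property. Given finitely many linearly independent elements of $Z'$, raise their coordinates to a large power $p^e$. The result is a linearly independent set of algebraic cocycles with values in the $e$-th Frobenius twist of $V$. By hypothesis, therefore, $\dim Z'\le g\dim V$.

Fix a lift $h=(h_i)$, and consider the linear map
$$Z'\longrightarrow V^g,\qquad c\longmapsto(c(h_i))_i .$$
Given $(v_i)\in V^g$, the tuple $h'=((-v_i)\,h_i)$ is another lift, and $c_{h'}(h_i)=v_i$. So the map is surjective. Its kernel contains $c_h$, which is nonzero because it restricts to the identity on $V$. Hence $\dim Z'>g\dim V$, a contradiction. ∎

This completes the proof of Theorem B.

## References

* [ALY] P. Achinger, M. Lara, A. Youcis, *Specialization for the pro-étale fundamental group*, Compos. Math. 158 (2022); arXiv:2107.06761.
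* [BGH] C. Barwick, S. Glasman, P. Haine, *Exodromy*, arXiv:1807.03281.
* [BHT] V. Q. Bao, P. H. Hai, D. V. Thinh, *Cohomology of the stratified fundamental group of curves*, arXiv:2507.20020.
* [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Formal and rigid geometry IV. The reduced fibre theorem*, Invent. Math. 119 (1995).
* [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
* [BS] B. Bhatt, P. Scholze, *The pro-étale topology for schemes*, Astérisque 369 (2015).
* [BW] J. Bell, M. Wibmer, *A Gaschütz Lemma for linear algebraic groups with applications to the Riemann–Hilbert correspondence*, arXiv:2610.38919.
* [dJ] A. J. de Jong, *Étale fundamental groups of non-Archimedean analytic spaces*, Compos. Math. 97 (1995).
* [DM] P. Deligne, J. Milne, *Tannakian categories*, in Lecture Notes in Math. 900, 1982.
* [dS] J. P. dos Santos, *Fundamental group schemes for stratified sheaves*, J. Algebra 317 (2007).
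* [Gi1] D. Gieseker, *Stable vector bundles and the Frobenius morphism*, Ann. Sci. École Norm. Sup. 6 (1973).
* [Gi2] D. Gieseker, *Flat vector bundles and the fundamental group in non-zero characteristics*, Ann. Scuola Norm. Sup. Pisa 2 (1975).
* [Ka] N. Katz, *$p$-adic properties of modular schemes and modular forms*, in Lecture Notes in Math. 350, 1973.
* [La] E. Lavanda, *Specialization map between stratified bundles and pro-étale fundamental group*, arXiv:1610.02782.
* [LYZ] M. Lara, J.-K. Yu, L. Zhang, *A theorem on meromorphic descent and the specialization of the pro-étale fundamental group*, arXiv:2103.11543.
* [Mc] G. McNinch, *Linearity for actions on vector groups*, J. Algebra 397 (2014).
* [Og] A. Ogus, *F-isocrystals and de Rham cohomology II*, Duke Math. J. 51 (1984).
* [SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*.
* [Sh] I. Shafarevich, *On $p$-extensions*, Mat. Sb. 20 (1947).
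* [TZ] F. Tonini, L. Zhang, *Algebraic and Nori fundamental gerbes*, J. Inst. Math. Jussieu 18 (2019).
* [vdP] M. van der Put, *Stratified bundles on curves and differential Galois groups in positive characteristic*, SIGMA 15 (2019), 071; arXiv:1812.02965.
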